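\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Cunif}{C_{\mathrm{unif}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title{A Short Proof of the Upper Bound on the Rate of\\ Uniformly-Random Codes for the Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isik, Pernice and Weissman gave an efficiently computable upper bound on the rate of uniformly-random codes for the deletion channel. We give a short proof of their theorem, with the stated error terms and a better running time. Their random-walk analysis is replaced by one inclusion--exclusion identity, which counts the pairs of equal subsequences in two prefixes of the same random string. As a complement, we solve the resulting recurrence using only Pascal's rule. This expresses the quantity computed by their algorithm as a single binomial sum, from which the analytic upper bound of Jeong and Pernice follows in a few lines.
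\end{abstract}

\section{Introduction}
A string sent through the \emph{binary deletion channel} loses each of its bits independently with probability $d$, and the receiver sees the surviving bits with no indication of where they stood. Dobrushin \cite{dobrushin} expressed the capacity of this channel as a limit of mutual informations, maximized over the input distribution. No formula for the limit is known, even when the input distribution is fixed to be uniform. In that case the limit is
\begin{equation}\label{eq:Cunif}
\Cunif(d)=\lim_{n\to\infty}\frac{I_n}{n},\qquad I_n:=I(X;Y),
\end{equation}
where $X$ is uniform in $\{0,1\}^n$ and $Y$ is the corresponding output. This is the maximum rate achievable by uniformly-random codes.\footnote{As in \cite{IPW,JP}, we work directly with \eqref{eq:Cunif}. An upper bound needs only the easy half of its operational meaning. For a uniform message $W$ and a uniformly-random codebook $\mathcal C$, the transmitted word is uniform, so $I(W;Y\mid\mathcal C)\le I(W,\mathcal C;Y)=I_n$. By Fano's inequality, no rate above the limit is achievable.} It also determines how far a uniform source can be compressed when the decoder holds a copy corrupted by deletions \cite{MRT}.

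Isik, Pernice and Weissman \cite{IPW} bounded $\Cunif$ in terms of the probability that two outputs on a common input are equal, and showed how to compute that probability in polynomial time. The computation is the main part of their proof. It moves two copies of the channel along the input at the same pace. The two partial outputs then have different lengths, and one has to follow the difference as a random walk.

We instead keep the two \emph{outputs} at the same length, and let them be drawn from two different prefixes of the input. Removing the last bit from two equal outputs leaves two equal outputs, so the quantity of interest satisfies a recurrence directly.

\subsection{Our Results}
For $D,x\in\{0,1\}^n$, let $D(x)$ be the string left after deleting the bits $x_i$ with $D_i=1$, and let $w(D)$ be the number of ones in $D$. Following \cite{IPW}, for $0\le u\le n$ put
\[
\Pi_n^u[u]:=\pr\big(D(X)=D'(X),\ w(D)=w(D')=u\big),
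\]
where $X$ is uniform, $D$ and $D'$ have i.i.d.\ $\mathrm{Ber}(u/n)$ entries, and the three are independent. Logarithms are in base two, and $h$ is the binary entropy function. Time counts operations on real numbers and space counts stored numbers, as is implicit in \cite{IPW}.

Our main purpose is to prove the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{IPW}}, with a better running time]\label{thm:main}
For every $n\ge1$ and $d\in[0,1]$,
\begin{align*}
\Cunif(d)\le{}&1-d-h(d)+\frac1{2n}\log\big(8\pi e\max\{d(1-d)n,1/6\}\big)\\
&+\sum_{u=0}^n\binom nu d^u(1-d)^{n-u}\bigg(\frac1n\log\Pi_n^u[u]+h(u/n)\\
&\qquad+\frac1{2n}\log\max\{2\pi u(n-u)/n,1\}+\frac{\log e}{6n\max\{\min\{u,n-u\},1\}}\bigg).
\end{align*}
All $n+1$ numbers $\Pi_n^u[u]$, and hence the bound, can be computed in total time $O(n^3)$ and space $O(n^2)$.
\end{thm}

The original statement allows time $O(n^3)$ for each $u$, and $O(n^4)$ in total. Our proof consists of Lemma~\ref{lem:info}, Proposition~\ref{prop:rec}, and a substitution of two standard estimates that produces the error terms.

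The next two results are not needed for Theorem~\ref{thm:main}. The first removes the need for dynamic programming.

\begin{thm}\label{thm:closed}
For $n\ge 1$, $0\le u\le n$ and $m=n-u$,
\[
\Pi_n^u[u]=2^{-m-2nh(u/n)}\left[\binom nu^2+\sum_{r=0}^{m-1}\binom{n+r}{u}\binom{n}{m-1-r}\right].
\]
In particular, the bound of Theorem~\ref{thm:main} can be evaluated in time $O(n^2)$.
\end{thm}

The second removes the blocklength.

\begin{cor}[The upper bound of \cite{JP}]\label{cor:JP}
For every $d\in[0,1]$ and $t\in(0,1)$,
\[
\Cunif(d)\le\log(1+t)-d\log(1-t)-2(1-d)\log t-2h(d).
\]
\end{cor}

To compare notation, set $\alpha=1-d$ and $x=(1-t)/(1+t)$. The right side becomes $-2h(\alpha)-\log x-\alpha\log\frac{(1-x)^2}{2x(1+x)}$. For $0<\alpha<1$, the choice $x=(\sqrt{9\alpha^2-4\alpha+4}-3\alpha)/2$ gives the bound on $\Cunif$ obtained from \cite[Theorem 1.3]{JP}.

\subsection{More Prior Work}
Upper bounds on $\Cunif$ before \cite{IPW} were given by Drmota, Szpankowski and Viswanathan \cite{DSV} and by Han, Ordentlich and Shayevitz \cite{HOS}. Here we discuss the arguments closest to ours.

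\paragraph{The Original Proof.}
The proof in \cite{IPW} starts from an identity of Ma, Ramchandran and Tse \cite{MRT}, which expresses $\Cunif$ through the limiting conditional entropy of the deletion pattern. A dyadic argument bounds the speed of convergence to that limit, and Jensen's inequality brings in $\Pi_n^u[u]$. To compute this probability, the authors prove by induction a product formula, with five cases, for the probability that one output is a prefix of the other. They symmetrize the factors along the random walk, and a second induction turns the product into a recurrence, which is run separately for each $u$. Of these steps, we keep only the use of Jensen's inequality at a fixed number of deletions.

\paragraph{Analytic Bounds.}
Jeong and Pernice \cite{JP} determined the exact exponential rate of the collision probability. They express it through the number of coordinates at which two increasing index sequences coincide, and sum over all pairs of sequences by cutting them at coincidences. Corollary~\ref{cor:JP} recovers their bound on $\Cunif$; we do not reprove that their exponent is exact. Sun \cite{Sun} rederived that bound from the same coincidence formula, using the return times of a random walk, Fourier inversion, and a change of the deletion probability. Both works aim at the limit $n\to\infty$, and both also prove that $\Cunif(d)>0$ for all $d<1$. Our argument needs neither the coincidence formula nor a separate summation over pairs.

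\paragraph{Borrowed Ingredients.}
Lemma~\ref{lem:info} is not new, although we prove it in full. It combines the Jensen step of \cite{IPW} with a standard subadditivity argument (see, e.g., \cite{KM}), and the same combination appears in \cite[Section II and the proof of Theorem 2(c)]{Sun}. The counting identity behind Proposition~\ref{prop:rec} is the usual dynamic program for matching subsequences of two fixed strings; see \cite{LSSCW,ERW} for recursions of this kind. Averaging over the last input bit also occurs in the inductions of \cite{IPW,Sun}. Our contribution is to apply the dynamic program to two prefixes of one random string, where it remains a closed recurrence after taking expectations, and to solve that recurrence. We have not seen Theorem~\ref{thm:closed} stated elsewhere. Related second moments of subsequence counts are studied by spectral methods in \cite{ELT}.

\subsection{Organization}
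Section~\ref{sec:preliminaries} reduces the problem to counting pairs of equal subsequences. Subsections~\ref{sec:rec} and~\ref{sec:main-proof} carry out the count and finish the proof of Theorem~\ref{thm:main}. Subsections~\ref{sec:closed} and~\ref{sec:JP} prove the two complements, and Section~\ref{sec:open} poses a question.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}
Fix $n\ge1$ and $d\in[0,1]$. From now on $X$ is uniform in $\{0,1\}^n$, the pattern $D$ is independent of $X$ with i.i.d.\ $\mathrm{Ber}(d)$ entries, $Y=D(X)$, and $U=w(D)\sim\mathrm{Binom}(n,d)$. We write $[i]=\{1,\dots,i\}$, and $X_S$ for the bits of $X$ indexed by $S$, read from left to right. For integers $a\ge0$ and $b$, we set $\binom ab=0$ unless $0\le b\le a$.

For $0\le i,j,m\le n$, define
\[
Z_m(i,j):=\#\big\{(S,T):S\subseteq[i],\ T\subseteq[j],\ |S|=|T|=m,\ X_S=X_T\big\},\qquad N_m(i,j):=\E Z_m(i,j).
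\]
Finally, let $M_u:=N_{n-u}(n,n)$. This is the expected number of ordered pairs of weight-$u$ deletion patterns that give the same output on $X$.

\subsection{Initial Observations}
Under $\mathrm{Ber}(u/n)^n$, every pattern of weight $u$ has probability $2^{-nh(u/n)}$. Hence
\begin{equation}\label{eq:Pi}
\Pi_n^u[u]=2^{-2nh(u/n)}M_u.
\end{equation}
Given $U$, the pattern $D$ is uniform among the $\binom nU$ patterns of that weight, so
\begin{equation}\label{eq:chain}
\E\log\binom nU=H(D\mid U)=nh(d)-H(U).
\end{equation}

\begin{lem}\label{lem:info}
We have $\displaystyle\Cunif(d)\le1-d+\frac1n\,\E\left[\log M_U-2\log\binom nU\right]$.
\end{lem}

\begin{proof}
Cut an input of length $a+b$ into blocks of lengths $a$ and $b$. The two input--output pairs are independent, and the whole output is the concatenation of the two block outputs. By data processing, $I_{a+b}\le I_a+I_b$. By Fekete's lemma, the limit \eqref{eq:Cunif} exists and is at most $I_n/n$.

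Since $U=n-|Y|$ is determined by $Y$ and is independent of $X$,
\[
I_n=H(Y\mid U)-H(Y\mid X,U).
\]
The first term is at most $\E[n-U]=(1-d)n$. For the second, let $p_u(y\mid x)$ be the fraction of weight-$u$ patterns that turn $x$ into $y$. For each $u$ in the support of $U$, Jensen's inequality gives
\[
-H(Y\mid X,U=u)=\E\sum_y p_u(y\mid X)\log p_u(y\mid X)\le\log\E\sum_y p_u(y\mid X)^2=\log\frac{M_u}{\binom nu^2}.
\]
Averaging over $u$ proves the lemma.
\end{proof}

\subsection{Two Standard Estimates}
The following facts serve only to put Lemma~\ref{lem:info} in the form stated in \cite{IPW}. An integer-valued random variable of variance $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$ \cite{massey}. Hence
\begin{equation}\label{eq:massey}
H(U)\le\tfrac12\log(3\pi e v),\qquad v:=\max\{d(1-d)n,1/6\}.
\end{equation}
For $0<u<n$ we have $\binom nu\ge2^{nh(u/n)}/\sqrt{8u(n-u)/n}$ \cite[Lemma 17.5.1]{CT}. Hence
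\begin{equation}\label{eq:stirling}
nh(u/n)-\log\binom nu\le\tfrac12\log\frac{4s_u}{\pi},\qquad s_u:=\max\{2\pi u(n-u)/n,1\}.
\end{equation}
Inequality \eqref{eq:stirling} also holds for $u\in\{0,n\}$, where its left side is zero.

\section{Upper Bounds}

\subsection{Counting Pairs of Equal Subsequences}\label{sec:rec}
By definition, $N_0(i,j)=1$, and $N_m(i,0)=N_m(0,j)=0$ for $m\ge1$. The next proposition determines all the other values.

\begin{prop}\label{prop:rec}
For $1\le i,j,m\le n$,
\begin{equation}\label{eq:rec}
N_m(i,j)=N_m(i-1,j)+N_m(i,j-1)-N_m(i-1,j-1)+\frac{1+\1_{i=j}}{2}\,N_{m-1}(i-1,j-1).
\end{equation}
\end{prop}

\begin{proof}
Consider the pairs $(S,T)$ counted by $Z_m(i,j)$. By inclusion--exclusion, those with $i\notin S$ or $j\notin T$ contribute the first three terms. In each remaining pair, $S$ ends at $i$ and $T$ ends at $j$. Removing these last elements shows that the number of such pairs is
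\[
\1_{X_i=X_j}\,Z_{m-1}(i-1,j-1).
\]
If $i=j$, the indicator equals $1$. Otherwise, say $i<j$. Then $X_i$ and $Z_{m-1}(i-1,j-1)$ are determined by $X_1,\dots,X_{j-1}$, so averaging over $X_j$ replaces the indicator by $1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}
By \eqref{eq:Pi} and \eqref{eq:stirling}, for every $0\le u\le n$,
\[
\log M_u-\log\binom nu\le\log\Pi_n^u[u]+nh(u/n)+\tfrac12\log\frac{4s_u}{\pi}.
\]
By \eqref{eq:chain} and \eqref{eq:massey}, $-\E\log\binom nU\le-nh(d)+\frac12\log(3\pi ev)$. Substituting both into Lemma~\ref{lem:info} gives
\[
\Cunif(d)\le1-d-h(d)+\frac{\log(12ev)}{2n}+\E\left[\frac1n\log\Pi_n^U[U]+h(U/n)+\frac{\log s_U}{2n}\right].
\]
This implies the stated inequality, because $12<8\pi$ and the one remaining term in the statement is positive.

For the running time, fill in the arrays $N_0,N_1,\dots,N_n$ in turn, each row by row, using \eqref{eq:rec}. Each array has $(n+1)^2$ entries, each entry takes constant time, and only two arrays need to be stored at once. The corner entries $N_m(n,n)$ give all the $\Pi_n^u[u]$ by \eqref{eq:Pi}. The total is $O(n^3)$ time and $O(n^2)$ space, which also covers evaluating the sum over $u$. \qed

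\subsection{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}
For integers $i,j,m\ge0$, put
\[
F_m(i,j):=\binom im\binom jm+\sum_{r\ge0}\binom{i+r}{m+r}\binom{j}{m-1-r}.
\]
The terms with $r\ge m$ vanish. We will show that
\begin{equation}\label{eq:claim}
2^mN_m(i,j)=F_m(i,j)\qquad\text{for }0\le i\le j\le n\text{ and }0\le m\le n.
\end{equation}
The formula in the theorem is the case $i=j=n$, combined with \eqref{eq:Pi}.

We need two identities, both for $m\ge1$. First, applying Pascal's rule to both factors of every term gives, for $i,j\ge1$,
\begin{equation}\label{eq:bulk}
F_m(i,j)-F_m(i-1,j)-F_m(i,j-1)+F_m(i-1,j-1)=F_{m-1}(i-1,j-1).
\end{equation}
Second, for $k\ge0$,
\begin{align}
F_m(k+1,k)-F_m(k,k+1)
&=\sum_{r\ge0}\binom{k+r}{m-1+r}\binom{k}{m-1-r}-\sum_{r\ge0}\binom{k+r}{m+r}\binom{k}{m-2-r}\notag\\
&=\binom{k}{m-1}^2+\sum_{r\ge0}\left[\binom{k+r+1}{m+r}-\binom{k+r}{m+r}\right]\binom{k}{m-2-r}\notag\\
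&=F_{m-1}(k,k).\label{eq:diag}
\end{align}
The first and last equalities use Pascal's rule. The middle one separates the term $r=0$ of the first sum and shifts the index in the rest of it.

Now we prove \eqref{eq:claim} by induction on $i+j$. Both sides equal $1$ if $m=0$, and both vanish if $m\ge1$ and $i=0$. So let $m,i\ge1$. If $i<j$, the inductive hypothesis applies to every term on the right of \eqref{eq:rec}, and \eqref{eq:bulk} gives the claim. If $i=j=k+1$, we also use the symmetry $N_m(k+1,k)=N_m(k,k+1)$, and obtain
\begin{align*}
2^mN_m(k+1,k+1)&=2F_m(k,k+1)-F_m(k,k)+2F_{m-1}(k,k)\\
&=F_m(k,k+1)+F_m(k+1,k)-F_m(k,k)+F_{m-1}(k,k)&&\text{by \eqref{eq:diag}}\\
&=F_m(k+1,k+1)&&\text{by \eqref{eq:bulk}}.
\end{align*}
This proves \eqref{eq:claim}. Once the factorials up to $(2n)!$ are tabulated, each $\Pi_n^u[u]$ takes time $O(n)$, so the whole bound takes time $O(n^2)$. \qed

\subsection{Proof of Corollary~\ref{cor:JP}}\label{sec:JP}
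Let $m=n-u$. A binomial probability is at most $1$, so $\binom{n+r}{u}\le(1-t)^{-u}t^{-m-r}$ for all $r\ge0$. Apply this to the first factor of each term in the bracket of Theorem~\ref{thm:closed}. Using $t<1$ and the binomial theorem, we get
\[
2^mM_u\le(1-t)^{-u}t^{-2m}\left[\binom nm t^m+\sum_{r=0}^{m-1}\binom{n}{m-1-r}t^{m-r}\right]\le(1-t)^{-u}t^{-2m}(1+t)^n.
\]
The logarithm of the last expression is affine in $u$, and $\E U=dn$. Lemma~\ref{lem:info} and \eqref{eq:chain} therefore give
\[
\Cunif(d)\le\log(1+t)-d\log(1-t)-2(1-d)\log t-2h(d)+\frac{2H(U)}{n}.
\]
Since $H(U)\le\log(n+1)$, the corollary follows on letting $n\to\infty$. \qed

\section{Open Problems}\label{sec:open}
As $n\to\infty$, the only loss in Lemma~\ref{lem:info} comes from Jensen's inequality. For $0<\theta<1$, the same step works with
\[
\frac1\theta\log\E\sum_y p_u(y\mid X)^{1+\theta}
\]
in place of its value at $\theta=1$, and gives a bound that is at least as good. This expression no longer counts pairs of subsequences, so Proposition~\ref{prop:rec} does not apply to it.

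\begin{question}
For some $\theta<1$, can this expression be bounded by a simple recurrence, well enough to improve on Corollary~\ref{cor:JP}?
\end{question}

\begin{thebibliography}{LSSCW02}

\bibitem[CT06]{CT}
T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem[Dob67]{dobrushin}
R.~L. Dobrushin. Shannon's theorems for channels with synchronization errors. \emph{Problems of Information Transmission} 3(4):11--26, 1967.

\bibitem[DSV12]{DSV}
M.~Drmota, W.~Szpankowski and K.~Viswanathan. Mutual information for a deletion channel. \emph{Proc. IEEE ISIT}, 2561--2565, 2012.

\bibitem[ELT20]{ELT}
C.~Even-Zohar, T.~Lakrec and R.~J. Tessler. Spectral analysis of word statistics. arXiv:2012.00742, 2020.

\bibitem[ERW08]{ERW}
C.~H. Elzinga, S.~Rahmann and H.~Wang. Algorithms for subsequence combinatorics. \emph{Theoretical Computer Science} 409:394--404, 2008.

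\bibitem[HOS16]{HOS}
Y.~Han, O.~Ordentlich and O.~Shayevitz. Mutual information bounds via adjacency events. \emph{IEEE Trans. Inf. Theory} 62(11):6068--6080, 2016.

\bibitem[IPW22]{IPW}
B.~Isik, F.~Pernice and T.~Weissman. Upper bounds on the rate of uniformly-random codes for the deletion channel. arXiv:2210.07437, 2022. Our references are to this version. Journal version: Mutual information upper bounds for uniform inputs through the deletion channel, \emph{IEEE Trans. Inf. Theory} 70(7):4599--4610, 2024.

\bibitem[JP26]{JP}
R.~Jeong and F.~Pernice. The Random Subsequence Model and uniform codes for the deletion channel. arXiv:2604.07234, 2026.

\bibitem[KM13]{KM}
Y.~Kanoria and A.~Montanari. Optimal coding for the binary deletion channel with small deletion probability. \emph{IEEE Trans. Inf. Theory} 59(10):6192--6219, 2013.

\bibitem[LSSCW02]{LSSCW}
H.~Lodhi, C.~Saunders, J.~Shawe-Taylor, N.~Cristianini and C.~Watkins. Text classification using string kernels. \emph{Journal of Machine Learning Research} 2:419--444, 2002.

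\bibitem[Mas88]{massey}
J.~L. Massey. On the entropy of integer-valued random variables. \emph{Proc. Int. Workshop on Information Theory}, Beijing, 1988.

\bibitem[MRT11]{MRT}
N.~Ma, K.~Ramchandran and D.~Tse. Efficient file synchronization: a distributed source coding approach. \emph{Proc. IEEE ISIT}, 583--587, 2011.

\bibitem[Sun26]{Sun}
B.~Sun. Cubic information rates for i.i.d.\ inputs at high deletion probabilities. arXiv:2612.17815, 2026.

\end{thebibliography}

\end{document}
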